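\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{{\mathbf 1}}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\fa{{\mathfrak a}}
\newcommand\sA{{\mathscr A}}
\newcommand\sC{{\mathscr C}}
\newcommand\sG{{\mathscr G}}
\newcommand\sK{{\mathscr K}}
\newcommand\sM{{\mathscr M}}
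\newcommand\sO{{\mathscr O}}
\newcommand\sS{{\mathscr S}}
\newcommand\bs{{\bar\sigma}}
\newcommand\ideal[1]{\langle #1\rangle}

\begin{document}

\title{Primary components of lattice basis ideals of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13F65, 52B20; Secondary: 13C40, 33C70, 68Q17}

\begin{abstract}
For a lattice basis ideal with $m$ generators, over any field, we give a closed
formula for each primary component of codimension $m$. This decomposes all
complete intersection lattice basis ideals, and extends a theorem of Eser and
Matusevich for $m=2$. We show that no formula of this kind exists for components
of codimension $m-1$. We also list the parameters for which the binomial Horn
system of a complete intersection, in any number of variables, is holonomic.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

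Fix a field $\kk$. An $n\times m$ integer matrix $B$ of rank $m$ gives rise to
$m$ binomials in $\kk[x]=\kk[x_1,\dots,x_n]$, one for each column, and these
generate the \emph{lattice basis ideal} $I(B)$. Such ideals are the first
approximations to toric ideals, and their primary decompositions govern the
solutions of hypergeometric systems of Horn type \cite{DMS,DMM2}.

Much is known about these decompositions in general terms. The foundations are
due to Eisenbud and Sturmfels \cite{ES}, and Ho\c{s}ten and Shapiro \cite{HS}
determined the minimal primes of $I(B)$. Dickenstein, Matusevich and Miller
\cite{DMM1} reduced the computation of a primary component to deciding which
connected components of a certain infinite graph are finite. For $m=2$, this
question was answered by Dickenstein, Matusevich and Sadykov \cite{DMS} for the
\emph{toral} components, and by Eser and Matusevich \cite[Theorem~5.1]{EM} for
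the remaining ones, which are called \emph{Andean}. For larger $m$, the closest
results concern zero-dimensional binomial complete intersections. Cattani and
Dickenstein \cite{CD} computed their multiplicities. Jonsson Kling, Lundqvist
and Nicklasson \cite{JLN} described their Macaulay dual generators through paths
in a graph, when the binomials are homogeneous and the $i$th one contains a power
of $x_i$ as a term.

In this article, $m$ and $\kk$ are arbitrary. A minimal prime of $I(B)$ has
codimension at most $m$. Our main result, Theorem~\ref{thm:main}, describes the
primary component of every minimal prime of codimension exactly $m$, toral or
Andean. The monomials in this component generate the ideal
\[
\bigcap_{k\in\sK}\ideal{x_i^{(\delta+Mk)_i+1}\mid i\in\sigma},
\]
where $M$ is a square submatrix of $B$ with row set $\sigma$, the vector $\delta$
is read off from $M$, and $\sK$ is a finite set given by explicit linear
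inequalities. When $I(B)$ is a complete intersection, which is automatic in the
setting of \cite{EM}, this is the whole primary decomposition.

One would like such a formula for all minimal primes. For primes that contain
only two variables, a variant of the Euclidean algorithm is available
(Theorem~\ref{thm:two}), and this completes the description of the isolated
components for $m\le3$. In general, however, the hypothesis on the codimension is
sharp. We prove in Theorem~\ref{thm:sharp} that in codimension $m-1$, already for
matrices of one fixed size, the monomials in a component cannot be described by
linear inequalities and integer quantifiers, and that recognizing them is
PSPACE-hard. Embedded components, which occur only outside the complete
intersection case, are not treated here.

Finally, we turn to differential equations. Theorem~\ref{thm:Horn} gives the
parameters for which the binomial Horn system of a complete intersection fails to
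be holonomic, in terms of the exponents of some explicit Laurent polynomials.

\section{Graphs associated to square matrices}
\label{sec:square}

This section and the next one are purely combinatorial. We write
$\NN=\{0,1,2,\dots\}$, and compare vectors coordinatewise. The positive and
negative parts of a vector $\mu$ are $\mu_+$ and $\mu_-$, so that
$\mu=\mu_+-\mu_-$, and $\mu$ is \emph{mixed} if both are nonzero. The restriction
of $\mu$ to a set $S$ of coordinates is $\mu_S$. The indicator vector of $S$ is
$\one_S$, and $\one=(1,\dots,1)$.

\begin{definition}
\label{def:graph}
Let $M$ be a $q\times p$ integer matrix and $u\in\ZZ^q$. The graph $G_u(M)$ has
vertex set
\[
P_u(M)=\{k\in\ZZ^p\mid u+Mk\ge0\},
\]
and two vertices are adjacent when they differ by a standard basis vector $e_j$.
A set of vertices is \emph{saturated} if it is a union of connected components. A
vector $u\in\NN^q$ is \emph{infinite for $M$} if the component of $0$ in $G_u(M)$
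is infinite.
\end{definition}

We denote the $j$th column of $M$ by $M_j$, and set $\alpha_j=(M_j)_+$ and
$\beta_j=(M_j)_-$.

\begin{definition}
A $q\times q$ integer matrix is \emph{admissible} if its columns are mixed and,
for each set $S$ of rows, at most $|S|$ columns have a mixed restriction to $S$.
\end{definition}

This is the condition in the complete intersection criterion of Fischer and
Shapiro \cite{FS}. For the rest of the section, $M$ is admissible. We partition
its rows into \emph{clusters} as follows. Begin with singletons. As long as some
column $j$ has $\alpha_j$ supported in one cluster and $\beta_j$ supported in a
different one, choose such a column, merge the two clusters, and call $j$ a
\emph{gluing column}. Let $C_1,\dots,C_r$ be the final clusters. Then $C_i$
supports $|C_i|-1$ gluing columns, and $r$ columns are left over.

This procedure is a matrix version of the parametric reduction of
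\cite[Section~2]{CD}. Part~(3) below is modeled on the computation of Frobenius
numbers of glued semigroups in \cite{De}.

\begin{lemma}
\label{lem:clusters}
After permuting the columns of $M$ and changing the signs of some of them, the
following hold.
\begin{enumerate}
\item The left over columns are $1,\dots,r$, and $\alpha_i$ is supported in $C_i$
for $i\le r$.
\item The gluing columns of $C_i$ are a basis of the kernel of a linear form $w_i$
on $\QQ^{C_i}$ with positive integer coefficients.
\item Let $\gamma_i=\sum\alpha_j-\one_{C_i}$, where $j$ runs over the gluing
columns of $C_i$. Adding an integer combination of these columns to $\gamma_i$
never gives a nonnegative vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply admissibility to the complement of $C_i$. At least $|C_i|$ columns have
their positive or their negative part supported in $C_i$, so one of these is a
left over column. A left over column cannot serve two clusters in this way, since
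we would then have merged them. This proves~(1).

For a singleton, (2) and (3) are clear. Suppose that they hold for clusters $C'$
and $C''$, with data $w',\gamma'$ and $w'',\gamma''$, and that these clusters are
merged by a column $j$ with $\alpha_j$ supported in $C'$. The form
$w''(\beta_j)w'+w'(\alpha_j)w''$ vanishes on all gluing columns of $C'\cup C''$.
These columns are independent, because $w'$ vanishes on all of them except $M_j$.
This gives~(2). A vector as in~(3) restricts to $\gamma'+(k_j+1)\alpha_j+\mu'$ on
$C'$, and to $\gamma''-k_j\beta_j+\mu''$ on $C''$, where $k_j\in\ZZ$ and
$\mu',\mu''$ are integer combinations of earlier gluing columns. The first
restriction has a negative entry if $k_j\le-1$, and the second has one if
$k_j\ge0$.
\end{proof}

\begin{notation}
\label{not:classes}
Assume that $M$ is arranged as in Lemma~\ref{lem:clusters}, and regard $w_i$ as a
form on $\QQ^q$. Let $\Delta$ be the $r\times r$ matrix with entries
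$\Delta_{il}=w_i(M_l)$. Draw an arrow $l\to i$ when $\beta_l$ has a nonzero entry
in $C_i$; loops are allowed. For $l\ne i$, we have $\Delta_{il}<0$ if $l\to i$,
and $\Delta_{il}=0$ otherwise. A \emph{terminal class} is a strongly connected
component of this digraph that no arrow leaves. Let $U\subset\{1,\dots,r\}$ be
the complement of the union of the terminal classes.

For a terminal class $T$, the Perron--Frobenius theorem gives a simple real
eigenvalue $\lambda_T$ of the principal submatrix $\Delta_T$, with positive left
and right eigenvectors. If $\lambda_T>0$, then $\Delta_T$ is invertible and its
inverse has positive entries. (The three possible signs of $\lambda_T$ are the
three cases of \cite[Section~3]{CD}.) If $\lambda_T=0$, a positive rational vector
in $\ker\Delta_T$ gives a combination of the columns $M_l$, $l\in T$, on which
every $w_i$ vanishes. By Lemma~\ref{lem:clusters}(2), we can therefore fix
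$\pi(T)\in\ZZ^q\cap\ker M$ whose $i$th entry is positive for $i\in T$, and zero
for all other $i\le r$.
\end{notation}

\begin{definition}
\label{def:K}
Set $\delta=\alpha_1+\dots+\alpha_q-\one$ and $v(k)=\delta+Mk$. Let $\sK$ be the
set of $k\in\ZZ^q$ such that $v(k)\ge0$, $k_U\ge0$ and, for every terminal class
$T$,
\[
\begin{cases}
k_T\ge0 & \text{if }\lambda_T<0,\\
k_T\ge0\ \text{ and }\ k_T\not\ge\pi(T)_T & \text{if }\lambda_T=0,\\
k_T\not\ge0 & \text{if }\lambda_T>0.
\end{cases}
\]
\end{definition}

\begin{remark}
\label{rmk:null}
The condition for $\lambda_T=0$ selects one element from each coset of
$\ZZ\pi(T)$. It can thus be omitted without changing the set $v(\sK)$.
\end{remark}

\begin{example}
\label{ex:K}
Consider the matrices
\[
\text{(a) }\begin{bmatrix}a&b\\-\lambda a&-\lambda b\end{bmatrix},\qquad
\text{(b) }\begin{bmatrix}1&3\\-2&-4\end{bmatrix},\qquad
\text{(c) }\begin{bmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{bmatrix},
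\]
where $a,b,\lambda a,\lambda b$ are positive integers. In (a) there is one
cluster, $\Delta=0$ and $\delta=(a+b-1,-1)$. With $d=\gcd(a,b)$, we get
\[
v(\sK)=\{(a+b-jd-1,\ \lambda jd-1)\mid 0<j<(a+b)/d\}.
\]
In (b), gluing along $(1,-2)$ gives $w_1=(2,1)$ and $\Delta=2$. The coefficient of
$(3,-4)$ must then be negative, and $v(\sK)=\{(0,3),(1,1),(0,1)\}$. In (c) there
are three clusters, forming one terminal class with $\lambda_T=0$, and
$v(\sK)=\{(1,1,1),(3,0,0),(0,3,0),(0,0,3)\}$.
\end{example}

The first half of the next proof is akin to the least action principle for
chip-firing; see \cite[Lemma~2.1]{FL}.

\begin{proposition}
\label{prop:K}
The set $\sK$ is saturated in $G_\delta(M)$, and it is finite.
\end{proposition}

\begin{proof}
Let $V\subseteq\{1,\dots,r\}$ contain the tail of every arrow whose head is in
$V$. We claim that $Y_V=\{k\in P_\delta(M)\mid k_V\ge0\}$ is saturated. If not,
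there are $k\in Y_V$ and $i\in V$ with $k_i=0$ and
$v(k-e_i)=v(k)-\alpha_i+\beta_i\ge0$. As $\alpha_i$ and $\beta_i$ have disjoint
supports, $v(k)-\alpha_i\ge0$. Since $k_l\ge0$ whenever $l\to i$, the restriction
to $C_i$ of
\[
v(k)-\alpha_i+\sum_{l\le r}k_l\beta_l
\]
is nonnegative. But this restriction is $\gamma_i$ plus an integer combination of
gluing columns, contrary to Lemma~\ref{lem:clusters}(3).

The claim applies to $V=U$, and to $V=U\cup T$ for a terminal class $T$. If
$\lambda_T=0$, then $\pi(T)+Y_{U\cup T}$ is also saturated, because translation by
$\pi(T)$ is an automorphism of $G_\delta(M)$. The set $\sK$ is obtained from these
sets by intersections and differences, so it is saturated.

Now let $k$ vary in $\sK$, and put $\bar k=(k_1,\dots,k_r)$. Since
\begin{equation}
\label{eq:degree}
0\le w_i(v(k))=w_i(\delta)+(\Delta\bar k)_i,
\end{equation}
the entries of $\Delta\bar k$ are bounded below. For a terminal class $T$, write
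$(\Delta\bar k)_T=y-z$, where $y=\Delta_Tk_T$ and
$z_i=-\sum_{l\in U}\Delta_{il}k_l\ge0$. Then $y$ is bounded below. If
$\lambda_T\le0$ and $\eta$ is a positive left eigenvector, then
$\eta\cdot y=\lambda_T\,\eta\cdot k_T\le0$. If $\lambda_T>0$, then some entry of
$\Delta_T^{-1}y$ is negative. In each case, one of finitely many positive linear
forms is nonpositive at $y$. Hence $y$ is bounded, and so is $z$.

It follows that $k_T$ is bounded. This is clear if $\lambda_T>0$. If
$\lambda_T<0$, it holds because $k_T\ge0$ and $\eta\cdot k_T$ is bounded. If
$\lambda_T=0$, then $k_T$ stays within bounded distance of the line
$\RR\,\pi(T)_T$, and the two conditions in Definition~\ref{def:K} bound it along
this line.

The bound on $z$ bounds $k_l$ for each $l\in U$ with an arrow into a terminal
class. If $l\to i$ for distinct $l,i\in U$, then
$(\Delta\bar k)_i\le\Delta_{ii}k_i+\Delta_{il}k_l$ with $\Delta_{il}<0$, so a bound
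on $k_i$ gives one on $k_l$. Every vertex has a path to a terminal class, and
therefore $\bar k$ is bounded. By \eqref{eq:degree}, $v(k)$ is bounded. The
gluing columns are linearly independent, so $k$ is bounded.
\end{proof}

\begin{lemma}
\label{lem:matching}
One can choose rows $a(j)$ in the support of $\alpha_j$ and $b(j)$ in the support
of $\beta_j$, for $j=1,\dots,q$, so that exactly one set $J$ of columns has both
of the following properties.
\begin{enumerate}
\item Sending $j$ to $b(j)$ for $j\in J$, and to $a(j)$ for $j\notin J$, is a
bijection from columns to rows.
\item The vector $-\one_J$ belongs to $\sK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of the digraph has an outgoing arrow, so we can pick a cycle $Z_T$,
possibly a loop, in each terminal class $T$. For a vertex $i$ on one of these
cycles, let $g(i)$ be the next vertex on the cycle. For any other $i$, let $g(i)$
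be the next vertex on a shortest path to the cycles. The $Z_T$ are then the only
cycles of $g$. Choose $b(i)\in C_{g(i)}$ for $i\le r$, and make the other choices
arbitrarily.

The pairs $\{a(j),b(j)\}$ for the gluing columns of $C_i$ form a spanning tree of
$C_i$. Given a vertex of a tree, there is exactly one way to assign to each edge
one of its ends so that all the other vertices are used. Consequently, the sets
$J$ with property~(1) correspond bijectively, by $J'=J\cap\{1,\dots,r\}$, to the
sets $J'$ for which the columns $1,\dots,r$ are sent to distinct clusters. These
are the sets $J'$ that $g$ permutes, that is, the unions of cycles $Z_T$.

Property~(1) implies that
$v(-\one_J)=\sum_{j\notin J}\alpha_j+\sum_{j\in J}\beta_j-\one\ge0$. The remaining
conditions in Definition~\ref{def:K} then hold if and only if $J'$ is the union of
the $Z_T$ with $\lambda_T>0$.
\end{proof}

\section{Graphs associated to matrices with one extra column}
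\label{sec:extra}

We now show that appending a single column to an admissible matrix can produce
graphs that carry out arbitrary computations in bounded space. We say that
$\Sigma\subseteq\NN$ is \emph{decidable in linear space} if a deterministic Turing
machine decides whether $N\in\Sigma$ from the binary expansion of $N$, using
$O(\log N)$ cells. Examples are the powers of two, the primes, and the
PSPACE-complete set of codes of true quantified Boolean formulas.

\begin{proposition}
\label{prop:machine}
Let $\Sigma\subseteq\NN$ be decidable in linear space. There are an integer $q$, a
$q\times(q+1)$ matrix $M(N)$ and a vector $u(N)$, with entries in $\ZZ[N]$, such
that the following hold for all large $N$.
\begin{enumerate}
\item The columns of $M(N)$ are mixed, and $q$ of them form an admissible matrix.
\item The vector $u(N)$ lies in $\NN^q$, and it is infinite for $M(N)$ if and only
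if $N\in\Sigma$.
\end{enumerate}
\end{proposition}

Encoding counter machines by binomials goes back to Mayr and Meyer \cite{MM}, and
Step~1 below uses the idea of Lange, McKenzie and Tapp \cite{LMT} of making a
computation reversible by touring a tree. The difficulty is to get by with one
extra column. That column will act as a clock.

\begin{proof}
Throughout, $N$ is large, and ``polynomial'' means an element of $\ZZ[N]$. The
numbers of variables and of inequalities will not depend on $N$.

\emph{Step 1: a partial bijection.} Storing the two halves of the tape as
integers, we obtain a deterministic counter machine that decides $\Sigma$, whose
counters on input $N$ are bounded by a polynomial $W$; see \cite{FMR}. Such a
machine has finitely many rules. A rule applies in a given state, subject to tests
of whether given counters are zero; it changes the state, and changes each counter
by at most one. We may assume that the new state always differs from the old one.
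No rule applies in the accepting or the rejecting state. We regard configurations
as points of $X=\{0,\dots,W\}^{d}$, with the state as first coordinate. The
initial configuration $\xi$ has $N$ in one counter and $0$ in the others.

Join each point of $X$ to its successor, if it has one in $X$. The component of
$\xi$ contains a halting configuration, and every vertex has at most one
successor. Counting edges shows that this component is a tree, and that it
contains no other halting configuration. The edges contributed by one rule are
pairwise disjoint, so they define an involution of $X$. Let $F$ be the product of
these involutions in some order. On the tree, $F$ is the product of the
transpositions along all the edges, each taken once. It is therefore a single
cycle, since each successive factor merges two cycles.

For a suitable constant $c$, cut $\{0,\dots,W\}$ into the interval
$\{c,\dots,W-c\}$ and singletons. This cuts $X$ into a fixed number of boxes, on
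each of which $F$ is a translation by a constant vector. Discard the boxes whose
state is the rejecting one, and restrict $F$ to the remaining boxes
$X_1,\dots,X_e$. Now $F$ is a partially defined injection. If $N\in\Sigma$, then
$F^s(\xi)$ is defined for all $s\in\ZZ$. Otherwise, it is defined for only
finitely many $s$.

From now on, identify $\zeta\in X$ with $(\zeta,W\one-\zeta)\in\{0,\dots,W\}^{2d}$.
If $F$ acts on $X_j$ by adding $g_j$, there is then a polynomial vector $\ell_j$,
with $\ell_j\ge0$ and $\ell_j+g_j\ge0$, such that
\[
X_j=\{\zeta\in X\mid\zeta\ge\ell_j\},\qquad
F(X_j)=\{\zeta\in X\mid\zeta\ge\ell_j+g_j\}.
\]

\emph{Step 2: a periodic graph.} Consider the box of integer points
$k=(y,y',z,z',h)$ with $y,y',z,z'\in\{0,\dots,W\}^{2d}$ and $h\in\{0,1\}^e$. Define
four subsets of this box by
\begin{align*}
R_0:\quad & y=y';\\
R_1:\quad & y=y',\quad z=z',\quad \textstyle\sum_jh_j\ge1,\quad\text{and for all }j,\\
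& y\ge h_j\ell_j,\quad z\ge h_j(\ell_j+g_j),\quad
  \pm(z-y-g_j)\le 2W\textstyle\big(\sum_{i\ne j}h_i\big)\one;\\
R_2:\quad & z=z';\\
R_3:\quad & y=y'=z=z'.
\end{align*}
Suppose that $k\in R_1$, and that $y$ or $z$ lies in $X$. The $X_j$ are disjoint,
as are the $F(X_j)$, so exactly one $h_j$ equals $1$. It follows that $y\in X_j$
and $z=F(y)$. Conversely, $(y,y,F(y),F(y),e_j)\in R_1$ for every $y\in X_j$.

Let $\sG$ be the graph on $\{(k,t)\mid t\in\ZZ,\ k\in R_{t\bmod4}\}$ whose edges
are the unit steps, and let $o$ be the vertex with $y=y'=\xi$ and all other
coordinates zero. On the component of $o$, we have
\[
y=F^s(\xi)\ \text{ if }\ 4s-1\le t\le4s+1,\qquad
z=F^{s+1}(\xi)\ \text{ if }\ 4s+1\le t\le4s+3,
\]
and in particular these iterates are defined. Indeed, a unit step cannot change
$y$ while $y=y'$ is imposed, nor $z$ while $z=z'$ is imposed, and a step in $t$
preserves the assertion by the properties of $R_1$ and $R_3$. So the component of
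$o$ is finite if $N\notin\Sigma$. If $N\in\Sigma$, we can increase $t$ forever: in
$R_0$ we move $z,z',h$ to the values that $R_1$ requires, and in $R_2$ we move
$y,y'$ to $z$. Here we use that $R_1\subseteq R_0\cap R_2$ and
$R_3\subseteq R_0\cap R_2$.

\emph{Step 3: a single polyhedron.} Write each scalar inequality in Step~2,
including those that define the box, in the form (affine function)${}\ge0$. Each
has at most one variable with a negative coefficient. Any of them can be made
redundant on the box by adding a polynomial to its constant term. Hence
\[
R_{t\bmod4}=\{k\mid d_t+Dk\ge0\},
\]
where $d_{t+4}=d_t$, the matrix $D$ does not depend on $t$, and each row of $D$
has at most one negative entry. For $a=1,\dots,4$, let
$\nu_a(t)=\lfloor(t+4-a)/4\rfloor$, so that
$d_t=d_0+\sum_a\nu_a(t)(d_a-d_{a-1})$. Introduce integer variables $\mu_a,\mu'_a$,
and let $P$ be the set of integer solutions $(k,t,\mu,\mu')$ of
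\begin{gather}
0\le t+4-a-4\mu_a\le7,\qquad 0\le a-1-t-4\mu'_a\le7\qquad(a=1,\dots,4),
\label{eq:clock}\\
d_0+\sum_{a=1}^4\Big(\mu_a(d_a-d_{a-1})_++\mu'_a(d_a-d_{a-1})_-\Big)+Dk\ge0.
\label{eq:work}
\end{gather}
The inequalities \eqref{eq:clock} say that $\mu_a\in\{\nu_a(t),\nu_a(t)-1\}$ and
$\mu'_a\in\{-\nu_a(t),-\nu_a(t)-1\}$. The left side of \eqref{eq:work} is thus at
most $d_t+Dk$. Consequently, forgetting $\mu$ and $\mu'$ maps $P$ to $\sG$ with
finite fibers, and takes unit steps to edges or to points.

Conversely, lift each vertex $(k,t)$ of $\sG$ to $(k,t,\nu(t),-\nu(t))\in P$. An
edge with constant $t$ lifts to a unit step. An edge from $(k,t-1)$ to $(k,t)$,
where $t\equiv a\pmod4$, lifts to three unit steps: lower $\mu'_a$, raise $t$, and
raise $\mu_a$. At the two intermediate points, \eqref{eq:clock} holds, and the
left side of \eqref{eq:work} is $\min(d_{t-1},d_t)+Dk\ge0$. We conclude that the
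lift $\tilde o$ of $o$ is connected by unit steps to infinitely many points of $P$
if and only if $N\in\Sigma$.

\emph{Step 4: the matrix.} Write the inequalities \eqref{eq:clock} and
\eqref{eq:work} as $P=\tilde o+P_u(M')$. Then $u\ge0$, and $u$ and $M'$ have
polynomial entries. Every variable occurs in a two-sided inequality, so the
columns of $M'$ are mixed. All entries of $u+M'k$, for $k\in P_u(M')$, are smaller
than some polynomial $E$.

Apart from the column of $t$, each row of $M'$ has at most one negative entry. We
can therefore partition the $q$ rows into blocks $C_j$, one for each column $j$
other than that of $t$, so that $C_j$ contains the support of $(M'_j)_-$. For
every two consecutive rows $i,i'$ of a block, append to $M'$ the column
$E(e_i-e_{i'})$. The resulting matrix $M$ has $q+1$ columns. By the choice of
$E$, no edge in the direction of a new column leaves $P_u(M')$, which proves~(2).

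Finally, let $S$ be a set of rows. Consider column $j$ together with the new
columns of $C_j$. None of these is mixed on $S$ if $S\cap C_j=\varnothing$, and at
most $1+(|S\cap C_j|-1)$ of them are mixed on $S$ otherwise. Summing over $j$, we
see that deleting the column of $t$ leaves an admissible matrix.
\end{proof}

\section{Primary decomposition of lattice basis ideals}
\label{sec:background}

In this section we relate the graphs $G_u(M)$ to primary components. The material
is essentially that of \cite{ES,HS,DMM1}. We include proofs, since we need it over
an arbitrary field.

\begin{convention}
\label{conv:B}
From now on, $B$ is an $n\times m$ integer matrix of rank $m$, with columns $B_j$,
and
\[
I(B)=\ideal{x^{(B_j)_+}-x^{(B_j)_-}\mid j=1,\dots,m}\subset\kk[x].
\]
We fix a minimal prime $\pp$ of $I(B)$, with primary component $\sC$, and let
$\sM$ be the ideal generated by all the monomials in $\sC$. Let
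$\sigma=\{i\mid x_i\in\pp\}$, with complement $\bs$. Let $\tau$ be the set of
columns whose restriction to $\sigma$ is nonzero, and $M$ the submatrix of $B$
with rows $\sigma$ and columns $\tau$.
\end{convention}

If one term of a generator of $I(B)$ lies in $\pp$, then so does the other. Hence
the columns of $M$ are mixed. The columns outside $\tau$ span a lattice
$L\subseteq\ZZ^{\bs}$. Its lattice ideal $I_L$ is the kernel of the map from
$\kk[x_\bs]$ to the group algebra $\kk[\ZZ^{\bs}/L]$, and it is generated by the
binomials of those columns once the variables $x_\bs$ are inverted. Thus
$I(B)\subseteq\ideal{x_\sigma}+I_L\subseteq\pp$, so that
$\pp=\ideal{x_\sigma}+\pp_0$ for a minimal prime $\pp_0$ of $I_L$. In particular,
\begin{equation}
\label{eq:codim}
\operatorname{codim}\pp=|\sigma|+m-|\tau|.
\end{equation}
Let $\qq_0$ be the $\pp_0$-primary component of $I_L$. It equals $\pp_0$ in
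characteristic zero, it is zero if $\pp$ is a monomial ideal, and it is given
explicitly in \cite[Section~2]{ES} when $\kk$ is algebraically closed.

Let $\Lambda$ be the Artinian local ring $(\kk[x_\bs]/I_L)_{\pp_0}$, and let
$\sO=\Lambda[[x_\sigma]]$, a Cohen--Macaulay local ring of dimension $|\sigma|$.
For $j\in\tau$, let $c_j$ be the Laurent monomial $x^{-(B_j)_\bs}$. Up to a unit,
the $j$th generator of $I(B)$ becomes
\[
f_j=x^{\alpha_j}-c_jx^{\beta_j}\in\sO .
\]
The ring $\sA=(\kk[x]/I(B))_\pp$ is Artinian, hence complete, and so
$\sA=\sO/\ideal{f}$, where $\ideal f=\ideal{f_j\mid j\in\tau}$. The component $\sC$
is the kernel of $\kk[x]\to\sA$. We write $c^k=\prod_jc_j^{k_j}$.

\begin{lemma}
\label{lem:units}
A nontrivial $\kk$-linear combination of the elements $c^h$, for
$h\in\ZZ^\tau\cap\ker M$, is a unit of $\Lambda$.
\end{lemma}

\begin{proof}
Since $B$ has rank $m$, the map $h\mapsto-(Bh)_\bs$ embeds $\ZZ^\tau\cap\ker M$ in
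$\ZZ^{\bs}/L$. The group algebra of the image is a domain, over which
$\kk[\ZZ^{\bs}/L]$ is free. Its nonzero elements are therefore nonzerodivisors in
$\kk[\ZZ^{\bs}/L]$, and lie outside every minimal prime.
\end{proof}

Given $u\in\ZZ^\sigma$ and a finite saturated set $Z\subseteq P_u(M)$, define a
continuous $\Lambda$-linear map $\Phi_Z:\sO\to\Lambda$ by
\[
\Phi_Z(x^v)=\sum_{k\in Z,\ u+Mk=v}c^k .
\]
For $w\in\NN^\sigma$, the map $k\mapsto k+e_j$ matches the terms of
$\Phi_Z(x^{w+\beta_j})$ with those of $\Phi_Z(x^{w+\alpha_j})$, because $Z$ is
saturated. Together with Lemma~\ref{lem:units}, this shows that
\begin{equation}
\label{eq:Phi}
\Phi_Z(\ideal f)=0,\quad\text{and}\quad
\Phi_Z(x^{u+Mk})\text{ is a unit for each }k\in Z.
\end{equation}

\begin{proposition}[compare Theorems~2.15 and~3.2 in \cite{DMM1}]
\label{prop:general}
For $u\in\NN^\sigma$, we have $x^u\in\sC$ if and only if $u$ is infinite for $M$.
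These monomials generate $\sM$, and
\[
\sC=\Big((I(B)+\qq_0):\big(\textstyle\prod_{i\notin\sigma}x_i\big)^\infty\Big)+\sM .
\]
\end{proposition}

\begin{proof}
Let $Z$ be the component of $0$ in $G_u(M)$. Once the variables $x_\bs$ are
inverted, $x^{u+Mk}\equiv c^kx^u$ modulo $I(B)$ for all $k\in Z$. Suppose that $Z$
is infinite. If $u+MZ$ is infinite, then $x^u=0$ in $\sA$, since the variables
$x_\sigma$ are nilpotent there. If not, then $(1-c^h)x^u=0$ in $\sA$ for some
nonzero $h\in\ker M$, and $x^u=0$ by Lemma~\ref{lem:units}. If $Z$ is finite, then
$x^u\ne0$ in $\sA$ by \eqref{eq:Phi}. The assertion on $\sM$ follows, because the
variables $x_\bs$ are units of $\sA$.

In the last formula, $\supseteq$ is clear. The sets $u+MZ$ partition $\NN^\sigma$.
Given $g\in\sC$, sort its terms according to the part that contains their exponent
in $x_\sigma$, and let $g'$ be the summand belonging to $u+MZ$. If $Z$ is infinite,
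then $g'\in\sM$. Otherwise, write $g'\equiv ax^u$ modulo $I(B)$, with $a$ a Laurent
polynomial in $x_\bs$. Then $0=\Phi_Z(g)=\Phi_Z(g')=a\,\Phi_Z(x^u)$, so $a=0$ in
$\Lambda$. This means that $a$ lies in the extension of $\qq_0$, and so $g'$ lies
in the saturation.
\end{proof}

\section{Minimal primes containing two variables}
\label{sec:two}

In this section $m$ is arbitrary and $\sigma=\{1,2\}$. Changing the sign of a
column does not affect $I(B)$, so we may write the columns of $M$ as $(a_j,-b_j)$
with $a_j,b_j>0$. There are at least two of them, as $\sA$ is Artinian.

Consider the following procedure on the list of pairs $(a_j,b_j)$. Record the pair
$(\min_ja_j,\min_jb_j)$. If one pair in the list is strictly smaller than all the
others in both coordinates, subtract it from the others and repeat. Otherwise,
stop. The entries stay positive and their sum decreases, so the procedure ends.

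\begin{theorem}
\label{thm:two}
If the recorded pairs are $(a^{(1)},b^{(1)}),\dots,(a^{(s)},b^{(s)})$, then
\[
\sM=\prod_{t=1}^s\ideal{x_1^{a^{(t)}},\,x_2^{b^{(t)}}}.
\]
\end{theorem}

\begin{proof}
We determine, by induction on $s$, the monomials in any ideal
$\fa=\ideal{f_j}\subset\sO$, where $f_j=x_1^{a_j}-c_jx_2^{b_j}$ and the $c_j$ are
units such that $1-c^h$ is a unit for each nonzero integer vector $h\in\ker M$. Let
$(a,b)$ be the first recorded pair, so that $\fa\subseteq\ideal{x_1^a,x_2^b}$.

If $s=1$, there are distinct indices $j,l$ with $a_j=a$ and $b_l=b$. Then $\fa$
contains
\[
x_1^a\big(1-c_jc_l^{-1}x_1^{a_l-a}x_2^{b_j-b}\big).
\]
The second factor is a unit; if both exponents vanish, this is because
$e_j-e_l\in\ker M$. So $x_1^a\in\fa$, and then $f_l$ gives $x_2^b\in\fa$.

If $s>1$, we may assume that $(a,b)=(a_1,b_1)$. For $j\ne1$, we have
$f_j-x_1^{a_j-a}f_1=c_1x_2^bf'_j$, where
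$f'_j=x_1^{a_j-a}-c_jc_1^{-1}x_2^{b_j-b}$. Thus $\fa=\ideal{f_1}+x_2^b\fa'$, where
$\fa'$ is generated by $f_1$ and the $f'_j$. As $x_2$ is a nonzerodivisor modulo
$f_1$, we obtain $(\fa:x_1^a)=(\fa:x_2^b)=\fa'$. Every monomial in $\fa$ is
divisible by $x_1^a$ or by $x_2^b$. The monomials in $\fa$ are therefore the
products of $x_1^a$ or $x_2^b$ with the monomials in $\fa'$. The hypothesis on the
$c_j$ is preserved by the column operations, so induction applies to $\fa'$.
\end{proof}

When the two rows of $M$ are proportional, our procedure is the fully subtractive
algorithm. This algorithm is familiar from the Fine--Wilf theorem for several
periods \cite{CMR,TZ}, and from the connectivity of discrete hyperplanes
\cite{DPV}.

\begin{example}
If $a_j=b_j$ takes the values $4,6,7$, the successive lists are $(4,6,7)$,
$(4,2,3)$, $(2,2,1)$ and $(1,1,1)$. Hence
$\sM=\ideal{x_1^4,x_2^4}\ideal{x_1^2,x_2^2}\ideal{x_1,x_2}^2=\ideal{x_1,x_2}^8$.
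\end{example}

\section{Complete intersections and hypergeometric systems}
\label{sec:main}

We can now prove the main result. We then show that its hypothesis cannot be
weakened, and apply the local description of Section~\ref{sec:background} to Horn
systems.

\begin{theorem}
\label{thm:main}
In Convention~\ref{conv:B}, let $\kk$ be any field, and suppose that $\pp$ has
codimension $m$. Then $M$ is admissible. Arrange the columns as in
Lemma~\ref{lem:clusters}, and let $\sK$ and $v(k)$ be as in
Definition~\ref{def:K}. The $\pp$-primary component of $I(B)$ is
\[
\sC=\Big((I(B)+\qq_0):\big(\textstyle\prod_{i\notin\sigma}x_i\big)^\infty\Big)
+\displaystyle\bigcap_{k\in\sK}\ideal{x_i^{v(k)_i+1}\mid i\in\sigma},
\]
and every monomial in $\sC$ belongs to the second summand. Moreover, a polynomial
$g=\sum_{u\in\NN^\sigma}g_ux^u$, with $g_u\in\kk[x_\bs]$, belongs to $\sC$ if and
only if
\begin{equation}
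\label{eq:equations}
\sum_{k\in\sK,\ v(k)\ge w}c^k\,g_{v(k)-w}\ \in\ \qq_0\,\kk[x_\bs^{\pm1}]
\qquad\text{for all }w\in\NN^\sigma .
\end{equation}
\end{theorem}

Note that \eqref{eq:equations} is a finite list of conditions, which describes
$\sC$ without saturating $I(B)$. In the proof we use Wiebe's lemma
\cite[Corollary~2.3.10]{BH}: if $f_1,\dots,f_q$ and $y_1,\dots,y_q$ are regular
sequences in a Noetherian local ring, and $f_j=\sum_ig_{ij}y_i$, then
$(\ideal f:\ideal y)=\ideal f+\ideal{\det(g_{ij})}$.

\begin{proof}
By \eqref{eq:codim}, $M$ is square, say of size $q$. Given $S\subseteq\sigma$, take
the variables $x_S$ together with those $f_j$ whose column is not mixed on $S$.
They generate a proper ideal of $\sO$ that contains $\ideal f$, so there are at
least $q$ of them by Krull's height theorem. Hence $M$ is admissible.

By Proposition~\ref{prop:K}, the map $\Phi=\Phi_\sK$ is defined, and it vanishes
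on $\ideal f$ by \eqref{eq:Phi}. Choose $a(j)$ and $b(j)$ as in
Lemma~\ref{lem:matching}, and write
\[
f_j=\frac{x^{\alpha_j}}{x_{a(j)}}\cdot x_{a(j)}
-c_j\frac{x^{\beta_j}}{x_{b(j)}}\cdot x_{b(j)} .
\]
The determinant of this expression of the $f_j$ in terms of $x_\sigma$ is
\[
\Theta=\sum_J\pm\,c^{\one_J}x^{v(-\one_J)},
\]
where $J$ runs over the sets with property~(1) of Lemma~\ref{lem:matching}.
Therefore
\[
\Phi(\Theta)=\sum_J\ \sum_{k\in\sK,\ M(k+\one_J)=0}\pm\,c^{k+\one_J}.
\]
All exponents in this sum lie in $\ker M$. By Lemma~\ref{lem:matching}, the
exponent $0$ occurs exactly once. So $\Phi(\Theta)$ is a unit by
Lemma~\ref{lem:units}, in every characteristic.

Now let $g\in\sO$ lie outside $\ideal f$. The variables $x_\sigma$ are nilpotent
in $\sA$, so for some $w\in\NN^\sigma$, the element $x^wg$ is nonzero in $\sA$ and
annihilated by all of them. Both $f$ and $x_\sigma$ are systems of parameters of
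$\sO$, and hence regular sequences. By Wiebe's lemma, $x^wg=a\Theta$ in $\sA$ for
some $a\in\sO$. Since $x_\sigma$ annihilates $\Theta$ in $\sA$, we may take
$a\in\Lambda$, and $a\ne0$. Then $\Phi(x^wg)=a\,\Phi(\Theta)\ne0$. We have shown
that
\[
g\in\ideal f\iff\Phi(x^wg)=0\ \text{ for all }w\in\NN^\sigma,
\]
which is \eqref{eq:equations}.

For $g=x^u$, this criterion and \eqref{eq:Phi} show that $x^u\notin\sC$ if and only
if $u\le v(k)$ for some $k\in\sK$. This identifies $\sM$ with the stated
intersection, and Proposition~\ref{prop:general} completes the proof.
\end{proof}

\begin{remark}
If $I(B)$ has codimension $m$, then it is unmixed, so Theorem~\ref{thm:main} gives
all of its primary components. If $m\le3$ and $M$ is not square, then
$|\sigma|<|\tau|\le3$, and $|\sigma|=2$ because the columns of $M$ are mixed. Thus
Theorems~\ref{thm:two} and~\ref{thm:main} give all isolated components of all
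lattice basis ideals with at most three generators.
\end{remark}

\begin{example}
For the matrix in Example~\ref{ex:K}(a), we obtain
\[
\sM=\bigcap_{0<j<(a+b)/d}\ideal{x_1^{a+b-jd},x_2^{\lambda jd}}
=\ideal{x_1^d,x_2^{\lambda d}}^{(a+b-d)/d},
\]
which is \cite[Theorem~5.1]{EM}. The matrix (b) gives
$\sM=\ideal{x_1,x_2^4}\cap\ideal{x_1^2,x_2^2}$, in agreement with
\cite[Example~2.3]{EM}. The matrix (c) gives
$\sM=\ideal{x_i^4,\ x_i^2x_j\mid 1\le i,j\le3,\ i\ne j}$.
\end{example}

To compare codimensions $m$ and $m-1$, we let the matrix vary. A \emph{polynomial
family} consists of an $n\times m$ matrix $B(N)$, a set $\sigma$ of rows and a
vector $u(N)$, with entries in $\ZZ[N]$, such that for all large $N$ the matrix
$B(N)$ has rank $m$, the ideal $\ideal{x_\sigma}$ is a minimal prime of $I(B(N))$,
and $u(N)\in\NN^\sigma$. Its \emph{membership set} consists of the large $N$ for
which $x^{u(N)}$ lies in the $\ideal{x_\sigma}$-primary component.

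A \emph{linear formula} is built from linear inequalities in integer variables by
Boolean operations and quantifiers over $\ZZ$; its coefficients are allowed to be
integer polynomials in some parameters. Bogart, Goodrick and Woods
\cite[Theorem~1.15]{BGW} proved that, for a linear formula with a single parameter
$N$, the set of $N$ for which it has a solution is eventually periodic.

\begin{theorem}
\label{thm:sharp}
Let $\kk$ be any field.
\begin{enumerate}
\item The membership set of a polynomial family with $|\sigma|=m$ is eventually
periodic.
\item Every set $\Sigma\subseteq\NN$ that is decidable in linear space is, up to
finitely many elements, the membership set of a polynomial family with
$|\sigma|=m-1$.
\end{enumerate}
In particular, there are $n$ and $m$ for which membership of a monomial $x^u$ in
an isolated component of codimension $m-1$ is PSPACE-hard, and is not expressed by
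any linear formula whose parameters are the entries of $B$ and $u$.
\end{theorem}

\begin{proof}
(1) The sign pattern of $B(N)$ is eventually constant. We may therefore use the
same clusters and terminal classes for all large $N$. The forms $w_i$ constructed
in Lemma~\ref{lem:clusters} are polynomial in $N$. So $\lambda_T$ is a
semialgebraic function of $N$, and its sign is eventually constant. By
Theorem~\ref{thm:main}, nonmembership means that $u(N)\le v(k)$ for some
$k\in\sK$. By Remark~\ref{rmk:null}, this is a linear formula with parameter $N$.

(2) Take $M(N)$ and $u(N)$ from Proposition~\ref{prop:machine}, and set $m=q+1$.
Let $B(N)$ consist of $M(N)$ on top of an $m\times m$ identity matrix, and let
$\sigma=\{1,\dots,q\}$. Then $B(N)$ has rank $m$, and
$I(B(N))\subseteq\ideal{x_\sigma}$. By Proposition~\ref{prop:general}, it only
remains to check that this prime is minimal.

It suffices to show that the binomials $f_j$ of the $q$ admissible columns have
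finitely many common zeros over an algebraic closure of $\kk(x_\bs)$. Here the
$c_j=x_{q+j}^{-1}$ are multiplicatively independent. Consider the zeros whose
vanishing coordinates form a given set $S\subseteq\sigma$. If there is one, then
each of the $q$ columns is either zero or mixed on $S$. By admissibility, at least
$q-|S|$ of them vanish on $S$. These columns impose the equations $x^{M_j}=c_j$ on
the $q-|S|$ nonzero coordinates. They are linearly independent, because the $c_j$
are multiplicatively independent. So there are finitely many such zeros.

For the last assertion, apply~(2) to the set of codes of true quantified Boolean
formulas, in an encoding that uses only perfect squares. This set is
PSPACE-complete and decidable in linear space, and $B(N)$ and $u(N)$ can be
computed from $N$ in polynomial time. The set is infinite and has density zero, so
it is not eventually periodic. A linear formula would thus contradict \cite{BGW}.
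\end{proof}

By contrast, for fixed $m$, Theorem~\ref{thm:main} reduces monomial membership in
a component of codimension $m$ to a bounded number of integer programs in at most
$m$ variables. These can be solved in polynomial time \cite{Le}.

For the rest of the article, $\kk=\CC$, and every nonzero vector in the column
span of $B$ is mixed. Let $A=(a_{ij})$ be an $(n-m)\times n$ integer matrix with
$AB=0$, whose columns span $\ZZ^{n-m}$. We grade $\CC[x]$ by $\deg x^u=Au$.

\begin{definition}
For $\kappa\in\CC^n$, the \emph{binomial Horn system} $H(B,A\kappa)$ is the left
ideal of the Weyl algebra generated by the operators
$\partial^{(B_j)_+}-\partial^{(B_j)_-}$ for $j\le m$, and
$\sum_ja_{ij}x_j\partial_j-(A\kappa)_i$ for $i\le n-m$. An associated prime $\pp$ of
$I(B)$ is \emph{Andean} if the Hilbert function of $\CC[x]/\pp$ is unbounded. The
\emph{Andean arrangement} is the union, over the components $\sC$ of the Andean
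primes, of the Zariski closures in $\CC^{n-m}$ of the sets of degrees of
$\CC[x]/\sC$.
\end{definition}

By \cite[Theorem~6.3]{DMM2}, $H(B,A\kappa)$ is holonomic if and only if its space
of local solutions at a generic point is finite dimensional, and this happens if
and only if $A\kappa$ is not in the Andean arrangement.

Let $\sS$ be the collection of nonempty sets $\sigma$ of rows such that the
nonzero restrictions $(B_j)_\sigma$ are all mixed, and form a singular square
matrix $M$. For $\sigma\in\sS$, let $W_\sigma$ be an integer matrix whose rows are
a basis of the left kernel of $M$. Using one variable $t_i$ for each row of
$W_\sigma$, set
\[
\chi_\sigma(t)=
\frac{\prod_{j\,:\,W_\sigma\alpha_j\ne0}\big(1-t^{W_\sigma\alpha_j}\big)}
{\prod_{i\in\sigma\,:\,W_\sigma e_i\ne0}\big(1-t^{W_\sigma e_i}\big)} .
\]

\begin{theorem}
\label{thm:Horn}
Suppose that $I(B)$ has codimension $m$. Then each $\chi_\sigma$ is a Laurent
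polynomial. The system $H(B,A\kappa)$ fails to be holonomic if and only if, for
some $\sigma\in\sS$, the vector $W_\sigma\kappa_\sigma$ is the exponent of a term
of $\chi_\sigma$.
\end{theorem}

\begin{proof}
All associated primes are minimal of codimension $m$, so their matrices $M$ are
square. Such a prime is Andean exactly when $\operatorname{rank}L=m-|\tau|$ is
less than the dimension of $\ker A\cap\CC^{\bs}$. This dimension is
$m-\operatorname{rank}M$, so the condition is that $M$ is singular. Conversely,
for $\sigma\in\sS$, each prime $\ideal{x_\sigma}+\pp_0$ contains $I(B)$ and has
codimension $m$, so it is minimal. Hence the Andean primes are those with
$\sigma\in\sS$.

Fix one of them. The degrees of $\CC[x]/\sC$ are dense in the union of the spaces
$Au+A\CC^{\bs}$, taken over the $u\in\NN^\sigma$ with $x^u\notin\sC$. Since
$\ker A=B\CC^m$, the vector $A\kappa$ lies in such a space if and only if
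$\kappa_\sigma-u\in M\CC^\tau$, that is, $W_\sigma\kappa_\sigma=W_\sigma u$. In
characteristic zero, $\Lambda$ is a field. Grade $\Lambda[x_\sigma]$ by
$\deg x^u=W_\sigma u$, with $\Lambda$ in degree zero. The $f_j$ are homogeneous, so
$\sA$ is graded, and the vectors $W_\sigma u$ above are the exponents in its
Hilbert series $H(t)$. We show that $H$ is a nonzero constant multiple of
$\chi_\sigma$.

Let $R$ be the localization of $\Lambda[x_\sigma]$ at the homogeneous elements with
nonzero constant term; these have degree zero. The minimal primes of $\ideal f$
are homogeneous, so only $\ideal{x_\sigma}$ survives in $R$. The Koszul complex on
$f$ is therefore a graded free resolution of $\sA$ over $R$. Let $R_0$ be the
quotient of $R$ by the variables of nonzero degree. We compute the graded Euler
characteristic of $\operatorname{Tor}^R(\sA,R_0)$ in two ways. The Koszul
resolution of $R_0$ gives $H(t)$ times the denominator of $\chi_\sigma$. On the
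other hand, $R_0$ is concentrated in degree zero, so each $f_j$ of nonzero degree
acts on it as zero. The resolution of $\sA$ then gives the numerator of
$\chi_\sigma$ times an integer, namely the Euler characteristic of the Koszul
complex of the remaining $f_j$ on $R_0$. This integer is nonzero because $H\ne0$.
\end{proof}

\begin{example}
If $M$ is the matrix of Example~\ref{ex:K}(c), then $W_\sigma=(1,1,1)$ and
$\chi_\sigma=(1+t)^3$. This set $\sigma$ contributes the four hyperplanes
$\kappa_1+\kappa_2+\kappa_3\in\{0,1,2,3\}$.

If $M$ is the matrix of Example~\ref{ex:K}(a), and $\lambda=p/q$ in lowest terms,
then $W_\sigma=(p,q)$ and
\[
\chi_\sigma=\frac{1-t^{pa}}{1-t^{p}}\cdot\frac{1-t^{q\lambda b}}{1-t^{q}} .
\]
The nonholonomic parameters contributed by $\sigma$ are thus those with
\[
p\kappa_1+q\kappa_2\in\{pi+qj\mid i,j\in\NN,\ i<a,\ j<\lambda b\}.
\]
This corrects the list in Proposition~5.7 of the arXiv version of \cite{EM}. For
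$a=2$, $b=4$ and $\lambda=1$, that list includes the value $5$, whereas
$\sM=\ideal{x_1^2,x_2^2}^2$ contains every monomial of degree $5$ in $x_1$ and
$x_2$.
\end{example}

\begin{thebibliography}{DMM2}

\bibitem[BGW]{BGW} T.~Bogart, J.~Goodrick and K.~Woods, \emph{Parametric
Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior},
Discrete Anal. (2017), Paper No.~4.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[CMR]{CMR} M.~G. Castelli, F.~Mignosi and A.~Restivo, \emph{Fine and
Wilf's theorem for three periods and a generalization of Sturmian words},
Theoret. Comput. Sci. \textbf{218} (1999), 83--94.

\bibitem[CD]{CD} E.~Cattani and A.~Dickenstein, \emph{Counting solutions to
binomial complete intersections}, J. Complexity \textbf{23} (2007), 82--107.

\bibitem[De]{De} C.~Delorme, \emph{Sous-mono\"{\i}des d'intersection compl\`ete de
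$\mathbf{N}$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 145--154.

\bibitem[DMM1]{DMM1} A.~Dickenstein, L.~F. Matusevich and E.~Miller,
\emph{Combinatorics of binomial primary decomposition}, Math. Z. \textbf{264}
(2010), 745--763.

\bibitem[DMM2]{DMM2} A.~Dickenstein, L.~F. Matusevich and E.~Miller,
\emph{Binomial $D$-modules}, Duke Math. J. \textbf{151} (2010), 385--429.

\bibitem[DMS]{DMS} A.~Dickenstein, L.~F. Matusevich and T.~Sadykov,
\emph{Bivariate hypergeometric $D$-modules}, Adv. Math. \textbf{196} (2005),
78--123.

\bibitem[DPV]{DPV} E.~Domenjoud, X.~Proven\c{c}al and L.~Vuillon, \emph{Facet
connectedness of discrete hyperplanes with zero intercept: the general case},
Discrete Geometry for Computer Imagery, Springer, 2014.

\bibitem[ES]{ES} D.~Eisenbud and B.~Sturmfels, \emph{Binomial ideals}, Duke Math.
J. \textbf{84} (1996), 1--45.

\bibitem[EM]{EM} Z.~S. Eser and L.~F. Matusevich, \emph{Primary components of
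codimension two lattice basis ideals}, arXiv:1403.0679.

\bibitem[FL]{FL} M.~Farrell and L.~Levine, \emph{CoEulerian graphs},
arXiv:1502.04690.

\bibitem[FS]{FS} K.~G. Fischer and J.~Shapiro, \emph{Mixed matrices and binomial
ideals}, J. Pure Appl. Algebra \textbf{113} (1996), 39--54.

\bibitem[FMR]{FMR} P.~C. Fischer, A.~R. Meyer and A.~L. Rosenberg, \emph{Counter
machines and counter languages}, Math. Systems Theory \textbf{2} (1968),
265--283.

\bibitem[HS]{HS} S.~Ho\c{s}ten and J.~Shapiro, \emph{Primary decomposition of
lattice basis ideals}, J. Symbolic Comput. \textbf{29} (2000), 625--639.

\bibitem[JLN]{JLN} F.~Jonsson Kling, S.~Lundqvist and L.~Nicklasson, \emph{On
binomial complete intersections}, arXiv:2305.06835.

\bibitem[LMT]{LMT} K.-J. Lange, P.~McKenzie and A.~Tapp, \emph{Reversible space
equals deterministic space}, J. Comput. System Sci. \textbf{60} (2000), 354--367.

\bibitem[Le]{Le} H.~W. Lenstra, Jr., \emph{Integer programming with a fixed number
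of variables}, Math. Oper. Res. \textbf{8} (1983), 538--548.

\bibitem[MM]{MM} E.~W. Mayr and A.~R. Meyer, \emph{The complexity of the word
problems for commutative semigroups and polynomial ideals}, Adv. Math.
\textbf{46} (1982), 305--329.

\bibitem[TZ]{TZ} R.~Tijdeman and L.~Zamboni, \emph{Fine and Wilf words for any
periods}, Indag. Math. \textbf{14} (2003), 135--147.

\end{thebibliography}

\end{document}
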